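\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}
\setlist[enumerate,1]{label={\upshape(\roman*)}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\ca}{\mathcal A}
\newcommand{\cb}{\mathcal B}
\newcommand{\cc}{\mathcal C}
\newcommand{\ci}{\mathcal I}
\newcommand{\cj}{\mathcal J}
\newcommand{\cl}{\mathcal L}
\newcommand{\cp}{\mathcal P}
\newcommand{\bH}{\mathbf H}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}

\begin{document}

\title{The three-edge problem in uniformly dense hypergraphs}
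\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $F^{(k)}_r$ be the $k$-uniform hypergraph with $k+1$ vertices and $r$ edges, and let $\pi_j$ denote the Tur\'an density among hypergraphs that are uniformly dense with respect to $j$-sets. Reiher, R\"odl and Schacht proved that $\pi_{k-2}(F^{(k)}_3)=2^{1-k}$ and asked for $\pi_j(F^{(k)}_3)$ for all $j\le k-2$. In general this density was only known to lie between $2^{1-k}$ and $1/k$.

We solve this problem asymptotically, up to a logarithmic factor in the exponent. For fixed $r\ge3$, all large $k$ and all $j\le k-2$, we show that
\[
\Omega\Big(\frac{k}{k-j}\Big)\le \log\frac1{\pi_j(F^{(k)}_r)}\le O\Big(\frac{k}{k-j}\log(k-j)\Big).
\]
In particular, the density is exponentially small in $k$ exactly when $k-j$ is bounded. For $j=k-2$ we find the precise exponential rate: $\pi_{k-2}(F^{(k)}_r)=2^{-k+o(k)}$ if and only if $r=o(k)$. Our upper bounds extend the method of auxiliary digraphs of Lin, Wang, Zhou and Zhou, by using linearly many projections of a palette at the same time.
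\end{abstract}

\maketitle

\section{Introduction}

\subsection{Tur\'an problems for $k$-graphs on $k+1$ vertices}
The \emph{Tur\'an density} $\pi(F)$ of a $k$-uniform hypergraph (or $k$-graph) $F$ is the limit, as $n\to\infty$, of the largest edge density of an $F$-free $k$-graph on $n$ vertices. For $3\le r\le k+1$ there is, up to isomorphism, one $k$-graph with $k+1$ vertices and $r$ edges. We denote it by $F^{(k)}_r$. This family contains the triangle $F^{(2)}_3$, the broken tetrahedron $F^{(3)}_3=K^{(3)-}_4$ and the tetrahedron $F^{(3)}_4=K^{(3)}_4$. A counting argument going back to de Caen~\cite{dC} gives
\begin{equation}\label{eq:decaen}
\pi(F^{(k)}_r)\le\frac{r-2}{k};
\end{equation}
see Sidorenko~\cite{Sid}, who also proved that $\pi(F^{(k)}_3)\ge k^{-2}$.

\subsection{Tur\'an problems in uniformly dense hypergraphs}
Erd\H{o}s and S\'os~\cite{ES} proposed to study Tur\'an problems in $3$-graphs that are dense on all large vertex sets. For $k$-graphs there is a hierarchy of such conditions, introduced by Reiher, R\"odl and Schacht~\cite{RRS}. Given a $j$-graph $G$, let $K_k(G)$ be the family of $k$-sets all of whose $j$-subsets are edges of $G$.

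\begin{definition}
Let $1\le j\le k-2$. A $k$-graph $H=(V,E)$ is \emph{$(d,\mu,j)$-dense} if every $j$-graph $G$ on $V$ satisfies
\[
|K_k(G)\cap E|\ge d\,|K_k(G)|-\mu|V|^k .
\]
We write $\pi_j(F)$ for the supremum of all $d$ such that, for every $\mu>0$, there are arbitrarily large $F$-free $(d,\mu,j)$-dense $k$-graphs. We set $\pi_0(F)=\pi(F)$.
\end{definition}

The conditions become stronger as $j$ grows, so
\begin{equation}\label{eq:monotone}
\pi_0(F)\ge\pi_1(F)\ge\dots\ge\pi_{k-2}(F).
\end{equation}
For $k=3$, Glebov, Kr\'al' and Volec~\cite{GKV} and Reiher, R\"odl and Schacht~\cite{RRS3} showed that $\pi_1(K^{(3)-}_4)=1/4$. Very recently, Kielak, Kr\'al', Lamaison, Liu, Shu and Wu~\cite{KKLLSW} and Buci\'c~\cite{Buc} showed that $\pi_1(K^{(3)}_4)=1/2$. The first of these two values extends to every uniformity.

\begin{theorem}[\cite{RRS}]\label{thm:RRS}
For every $k\ge2$, we have $\pi_{k-2}(F^{(k)}_3)=2^{1-k}$.
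\end{theorem}

Reiher, R\"odl and Schacht asked for the value of $\pi_j(F^{(k)}_3)$ for all $0\le j\le k-2$. This is known as the \emph{three-edge problem}; see~\cite{RRS,Rei}. For $k=4$, a tournament construction (see~\cite{LT,GS}) shows that~\eqref{eq:decaen} is tight for $j\le1$. In general, \eqref{eq:decaen}, \eqref{eq:monotone} and Theorem~\ref{thm:RRS} give
\begin{equation}\label{eq:old}
2^{1-k}\le\pi_j(F^{(k)}_3)\le\frac1k .
\end{equation}
Thus the density is polynomial in $k$ at $j=0$ and exponential at $j=k-2$. As far as we know, \eqref{eq:old} has not been improved for any $1\le j\le k-3$ when $k$ is large. In particular, it was not known where the transition takes place. Hypergraphs of density zero at these intermediate levels are studied by Li and Liu~\cite{LL}.

\subsection{Palettes and auxiliary digraphs}
At the top level $j=k-2$, uniform Tur\'an densities are determined by palettes.

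\begin{definition}
A \emph{$k$-palette} is a pair $\cp=(\cc,\ca)$, where $\cc$ is a finite set of colors and $\ca\subseteq\cc^k$ is a set of words. Its \emph{density} is $d(\cp)=|\ca|/|\cc|^k$. A $k$-graph $F$ is \emph{$\cp$-colorable} if there are a linear order on $V(F)$ and a coloring $\varphi$ of the $(k-1)$-subsets of $V(F)$ by $\cc$ such that
\[
\big(\varphi(e\setminus\{v_1\}),\dots,\varphi(e\setminus\{v_k\})\big)\in\ca
\]
for every edge $e=\{v_1<\dots<v_k\}$.
\end{definition}

The following theorem is due to Lamaison~\cite{Lam} for $k=3$, and to Lin, Sun, Wang and Zhou~\cite{LSWZ} in general.

\begin{theorem}[\cite{Lam,LSWZ}]\label{thm:palette}
For every $k\ge3$ and every $k$-graph $F$, the density $\pi_{k-2}(F)$ is the supremum of $d(\cp)$ over all $k$-palettes $\cp$ such that $F$ is not $\cp$-colorable.
\end{theorem}

Lin, Wang, Zhou and Zhou~\cite{LWZZ} obtained many exact values for $k=3$ by the following method. They project a palette onto two adjacent coordinates and read the projection as a digraph on the colors. They then bound the density of the palette by an extremal result for this digraph, such as a bound on its sum of squared degrees. Degree squares play a similar role in~\cite{RRS,RRS3}. This method is our starting point. A single projection saves only a constant factor, so we use linearly many, and our main task is to make the savings multiply.

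\subsection{Our results}
Our first theorem covers every level. It shows that the relevant parameter is $k/(k-j)$.

\begin{theorem}\label{thm:levels}
Let $r\ge3$, $k\ge3(r-2)$ and $0\le j\le k-2$, and put $s=k-1-j$. Then
\[
(8s)^{-64k/s}\le\pi_j(F^{(k)}_r)\le3^{-k/(3(r-2)s)} .
\]
\end{theorem}

Together with~\eqref{eq:decaen}, this immediately describes the transition.

\begin{corollary}\label{cor:transition}
Fix $r\ge3$, let $j=j(k)\le k-2$, and let $k\to\infty$.
\begin{enumerate}
\item If $k-j$ is bounded, then $\pi_j(F^{(k)}_r)=e^{-\Theta(k)}$. If $k-j\to\infty$, then $\pi_j(F^{(k)}_r)=e^{-o(k)}$.
\item If $k-j=k^{\gamma+o(1)}$ with $0\le\gamma\le1$, then $\pi_j(F^{(k)}_r)=\exp(-k^{1-\gamma+o(1)})$.
\item If $k-j=\Omega(k)$, then $\pi_j(F^{(k)}_r)=k^{-\Theta(1)}$.
\end{enumerate}
\end{corollary}

We make two remarks on Theorem~\ref{thm:levels}.
\begin{itemize}
\item[(1)] Both bounds in~\eqref{eq:old} are far from the truth for most $j$. The upper bound is exponentially too large already for $j=k-3$. The lower bound is exponentially too small once $k-j$ exceeds an absolute constant, and for $j=\lfloor0.99k\rfloor$ the density is polynomial in $k$.
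\item[(2)] The theorem does not give exact values. It determines $\log(1/\pi_j(F^{(k)}_r))$ up to a constant factor when $k-j$ is bounded or linear in $k$. In between, a factor $O(\log(k-j))$ remains.
\end{itemize}

Our second theorem concerns the top level, where we allow $r$ to grow with $k$. Here we obtain the precise exponential rate.

\begin{theorem}\label{thm:top}
Let $k\ge3$ and $3\le r\le k+1$. Then
\[
2^{-k}\sum_{m=0}^{\lfloor(r-3)/2\rfloor}\binom{\lfloor k/2\rfloor}{m}
\le\pi_{k-2}(F^{(k)}_r)\le
2^{1-k}\exp\Big(3\sqrt{kr\log(2ek/r)}\Big).
\]
In particular, $\pi_{k-2}(F^{(k)}_r)=2^{-k+o(k)}$ if and only if $r=o(k)$.
\end{theorem}

The last sentence follows from the two bounds, since the sum on the left is at least $2^{\lfloor(r-3)/2\rfloor}$. So the base $1/2$ in Theorem~\ref{thm:RRS} persists for every sublinear number of edges. On the other hand, $2^k\pi_{k-2}(F^{(k)}_r)\to\infty$ for each fixed $r\ge5$, in contrast to the case $r=3$.

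We prove the upper bound of Theorem~\ref{thm:levels} in Section~\ref{sec:levels}, and that of Theorem~\ref{thm:top} in Section~\ref{sec:top}. Section~\ref{sec:constructions} contains the constructions for both lower bounds, and Section~\ref{sec:conclude} lists some questions. All logarithms are natural.

\section{Proof of the upper bound at all levels}\label{sec:levels}

For $j<k-2$, a color must record information about smaller sets as well. We therefore work with a limit object, in which a $\sigma$-algebra plays the role of the color of a set. This framework and Lemma~\ref{lem:independence} are standard; see Tao~\cite{Tao} and Austin~\cite{Aus}. We include the proofs.

\subsection{Preparation}
Let $F=F^{(k)}_r$, let $2\le j\le k-2$, and suppose that $0<d<\pi_j(F)$. Choose $F$-free $(d,\mu_n,j)$-dense $k$-graphs $H_n=(V_n,E_n)$ with $\mu_n\to0$ and $|V_n|\to\infty$.

Let $v_1,v_2,\dots$ be independent uniformly random vertices of $H_n$. Define a random $k$-graph $\bH$ on $\mathbb N$ by letting $X\in\bH$ if $\{v_x:x\in X\}\in E_n$, and call its law $\PP_n$. After passing to a subsequence, $\PP_n$ converges weakly to a law $\PP$ on the compact space of $k$-graphs on $\mathbb N$. Under $\PP$, the $k$-graph $\bH$ is almost surely $F$-free. Moreover, for each injection $\iota:\mathbb N\to\mathbb N$, the map
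\[
\iota^*:\bH\mapsto\{X:\iota(X)\in\bH\}
\]
preserves $\PP$.

Put $K=[k+1]$ and $Z=\mathbb N\setminus K$. An \emph{ideal} is a nonempty family of subsets of $K$ that is closed under taking subsets. For an ideal $\ci$, let $\cb_\ci$ be the $\sigma$-algebra generated by the events $\{X\in\bH\}$ with $X\cap K\in\ci$. For $T\subseteq K$, we write $\cb_T$ for $\cb_{2^T}$. Finally, let
\[
\cl=\{T\subseteq[k]:|T|\le j\}.
\]

\begin{lemma}\label{lem:independence}
If $g$ is bounded and $\cb_T$-measurable, then $\E[g\mid\cb_\ci]=\E[g\mid\cb_{\ci\cap2^T}]$ for every ideal $\ci$.
\end{lemma}

\begin{proof}
By approximation in $L^2$, we may assume that $g$ depends only on the $k$-subsets of $T\cup Z_0$, where $Z_0\subseteq Z$ is finite. Let $\iota$ be an injection that fixes $T\cup Z_0$ pointwise and maps all other elements into $Z\setminus Z_0$. Let $\cb'=(\iota^*)^{-1}\cb_\ci$. Since $\iota(X)\cap K=X\cap T$, we have
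\[
\cb'\subseteq\cb_{\ci\cap2^T}\subseteq\cb_\ci .
\]
Since $g\circ\iota^*=g$ and $\iota^*$ preserves $\PP$, we also have $\E[g\mid\cb']=\E[g\mid\cb_\ci]\circ\iota^*$. So the orthogonal projections of $g$ corresponding to the smallest and the largest of these three $\sigma$-algebras have the same norm. Hence all three projections coincide.
\end{proof}

The density assumption enters only through the next lemma.

\begin{lemma}\label{lem:density}
Almost surely, $\PP([k]\in\bH\mid\cb_\cl)\ge d$.
\end{lemma}

\begin{proof}
Let $A$ be an event that prescribes, for finitely many $k$-sets $X$ with $X\cap K\in\cl$, whether $X\in\bH$. Finite disjoint unions of such events form an algebra that generates $\cb_\cl$. So it suffices to prove that $\PP(A\cap\{[k]\in\bH\})\ge d\,\PP(A)$.

Work under $\PP_n$ and condition on $(v_z)_{z\in Z}$. There are then sets $G_J\subseteq V_n^J$, for $J\in\binom{[k]}j$, such that $A$ holds exactly when $(v_x)_{x\in J}\in G_J$ for all $J$. Let $\mathcal K$ be the set of $k$-tuples of distinct vertices with this property, and let $\mathcal K'\subseteq\mathcal K$ consist of those that form an edge.

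For a map $\psi:V_n\to[k]$, let $G^\psi$ be the $j$-graph of all sets $\{u_x:x\in J\}$ with $(u_x)_{x\in J}\in G_J$ and $\psi(u_x)=x$ for all $x\in J$. As $j\ge2$, the map $\psi$ is injective on every member of $K_k(G^\psi)$. Hence these members correspond bijectively to the tuples $(u_1,\dots,u_k)\in\mathcal K$ with $\psi(u_x)=x$ for all $x$. Applying the density condition to $G^\psi$ and averaging over $\psi$ gives
\[
k^{-k}|\mathcal K'|\ge d\,k^{-k}|\mathcal K|-\mu_n|V_n|^k .
\]
Therefore $\PP_n(A\cap\{[k]\in\bH\})\ge d\,\PP_n(A)-k^k\mu_n-k^2/|V_n|$. Now let $n\to\infty$.
\end{proof}

To multiply the savings, we use a conditional form of Finner's generalization of H\"older's inequality~\cite{Fin}.

\begin{lemma}\label{lem:finner}
Let $p\ge1$, and let $\cj_1,\dots,\cj_N$ be ideals containing $\cl$ such that every set outside $\cl$ belongs to at most $p$ of them. For $t\in[N]$, let $g_t\ge0$ be bounded and $\cb_{\cj_t}$-measurable. Then
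\[
\E\Big[\prod_{t=1}^Ng_t^{1/p}\Bigm|\cb_\cl\Big]\le\prod_{t=1}^N\E[g_t\mid\cb_\cl]^{1/p}.
\]
\end{lemma}

\begin{proof}
We use induction on the size of $\ci=\bigcup_t\cj_t$. The case $\ci=\cl$ is trivial. Otherwise, let $T$ be a largest member of $\ci\setminus\cl$. Put $\ci'=\ci\setminus\{T\}$, $\cj'_t=\cj_t\setminus\{T\}$ and $g'_t=\E[g_t\mid\cb_{\ci'}]$.

We claim that $g'_t$ is $\cb_{\cj'_t}$-measurable. If $T\notin\cj_t$, then $g'_t=g_t$. Suppose that $T\in\cj_t$. The products $gh$, with $g$ bounded and $\cb_T$-measurable and $h$ bounded and $\cb_{\cj'_t}$-measurable, span a dense subspace of $L^2(\cb_{\cj_t})$. For such a product, Lemma~\ref{lem:independence} gives
\[
\E[gh\mid\cb_{\ci'}]=h\,\E[g\mid\cb_{2^T\setminus\{T\}}],
\]
which is $\cb_{\cj'_t}$-measurable. This proves the claim.

At most $p$ of the ideals contain $T$. So the conditional H\"older inequality yields
\[
\E\Big[\prod_tg_t^{1/p}\Bigm|\cb_{\ci'}\Big]\le\prod_t(g'_t)^{1/p}.
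\]
Apply the induction hypothesis to the functions $g'_t$ and the ideals $\cj'_t$. Since $\E[g'_t\mid\cb_\cl]=\E[g_t\mid\cb_\cl]$, the lemma follows.
\end{proof}

\subsection{Proof of the upper bound in Theorem~\ref{thm:levels}}
We first define the projections. Let $m=3(r-2)$. For a $k$-set $e\subseteq K$ and an $m$-set $W\subseteq e$, put
\[
\cj(e,W)=\{T\subseteq e:W\not\subseteq T\},\qquad
w(e,W)=\PP\big(e\in\bH\mid\cb_{\cj(e,W)}\big).
\]
Let $G(e,W)$ be the event that $w(e,W)>0$. Informally, it says that the colors of the $m$ sets $e\setminus\{x\}$ with $x\in W$ extend to an edge. For two such sets, this would be the auxiliary digraph of~\cite{LWZZ}. Note that, up to a null set, $e\in\bH$ implies $G(e,W)$.

\begin{lemma}\label{lem:projection}
We have $\PP(G(e,W))\le1/3$.
\end{lemma}

\begin{proof}
By symmetry, $\gamma=\PP(G(e,W))$ does not depend on $e$ or $W$. Fix $Y\subseteq K$ with $|Y|=m+1$. For $y\in Y$, write
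\[
e_y=K\setminus\{y\},\qquad w_y=w(e_y,Y\setminus\{y\}),\qquad G_y=\{w_y>0\}.
\]

Let $R\subseteq Y$ have size $r$. We claim that
\begin{equation}\label{eq:counting}
\E\prod_{y\in R}w_y=\PP(e_y\in\bH\text{ for all }y\in R)=0 .
\end{equation}
The second equality holds because $\bH$ is $F$-free. For the first, we replace the indicators of the events $\{e_y\in\bH\}$ by the functions $w_y$, one at a time. Let $\ci_y=\{T\subseteq K:Y\setminus\{y\}\not\subseteq T\}$. For $y'\ne y$ we have $e_{y'}\in\ci_y$, so all the other factors are $\cb_{\ci_y}$-measurable. Lemma~\ref{lem:independence} gives $\PP(e_y\in\bH\mid\cb_{\ci_y})=w_y$. So no replacement changes the expectation, and~\eqref{eq:counting} follows.

By~\eqref{eq:counting}, almost surely at most $r-1$ of the events $G_y$ occur. Hence, for each $y\in Y$,
\begin{equation}\label{eq:pairs}
\sum_{y'\in Y\setminus\{y\}}\PP(G_y\cap G_{y'})\le(r-2)\gamma .
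\end{equation}

Each term on the left is a mean squared degree. Indeed, let $f=K\setminus\{y,y'\}$ and $\delta=\PP(G_y\mid\cb_f)$. The transposition of $y$ and $y'$ exchanges $G_y$ and $G_{y'}$ and fixes every generator of $\cb_f$. So $\PP(G_{y'}\mid\cb_f)=\delta$ as well. By Lemma~\ref{lem:independence}, we have $\PP(G_y\mid\cb_{e_{y'}})=\delta$. Since $G_{y'}\in\cb_{e_{y'}}$, it follows that
\[
\PP(G_y\cap G_{y'})=\E[\delta\,\mathbf 1_{G_{y'}}]=\E[\delta^2]\ge\gamma^2 .
\]
Now~\eqref{eq:pairs} gives $m\gamma^2\le(r-2)\gamma$, that is, $\gamma\le1/3$.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:levels}]
If $j\le1$, then $s\ge k-2$ and so $k/(3(r-2)s)\le1$. In this case the bound follows from~\eqref{eq:decaen} and~\eqref{eq:monotone}, because $(r-2)/k\le1/3$.

Let $j\ge2$, and keep the notation above. For each of the $N=\binom km$ sets $W\in\binom{[k]}m$, put
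\[
G_W=G([k],W),\qquad \cj_W=\cj([k],W)\cup\cl .
\]
A set $T\subseteq[k]$ outside $\cl$ omits at most $s$ elements of $[k]$. It lies in $\cj_W$ only if $W$ contains one of them. So $T$ lies in at most
\[
p=s\binom{k-1}{m-1}=\frac{smN}{k}
\]
of the ideals $\cj_W$. Since $[k]\in\bH$ implies every $G_W$, Lemmas~\ref{lem:density} and~\ref{lem:finner} show that, almost surely,
\[
d\le\PP([k]\in\bH\mid\cb_\cl)\le\prod_W\PP(G_W\mid\cb_\cl)^{1/p}.
\]
By the inequality of arithmetic and geometric means,
\[
d^{\,p/N}\le\frac1N\sum_W\PP(G_W\mid\cb_\cl).
\]
Taking expectations and using Lemma~\ref{lem:projection}, we get $d^{\,sm/k}\le1/3$. Since $d<\pi_j(F)$ was arbitrary, the proof is complete.
\end{proof}

\section{Proof of the upper bound at the top level}\label{sec:top}

We begin by restating colorability in terms of words.

\begin{observation}\label{obs:words}
The $k$-graph $F^{(k)}_r$ is $(\cc,\ca)$-colorable if and only if there are integers $1\le i_1<\dots<i_r\le k+1$ and words $w^1,\dots,w^r\in\ca$ such that
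\begin{equation}\label{eq:words}
w^a(i_b-1)=w^b(i_a)\qquad\text{for all }1\le a<b\le r .
\end{equation}
\end{observation}

\begin{proof}
An ordered copy of $F^{(k)}_r$ has vertex set $[k+1]$ and edges $e_a=[k+1]\setminus\{i_a\}$. The only $(k-1)$-sets lying in more than one edge are the sets $e_a\cap e_b$, and each lies in exactly two. For $a<b$, this set is obtained by deleting the $(i_b-1)$th vertex of $e_a$, and also by deleting the $i_a$th vertex of $e_b$.
\end{proof}

We split a word into blocks of two letters and attach an auxiliary digraph to each block. The digraph depends on the letters chosen before that block. The definition and the counting lemma below follow the pattern of Pajor's form of the Sauer--Shelah lemma~\cite{Paj} and of order shattering~\cite{ARS}. Thresholds are used in a related way in~\cite{MV}.

Fix an integer $q\ge2$. For $Q\subseteq(\cc^2)^N$, let $d(Q)=|Q|/|\cc|^{2N}$. For $x,y\in\cc$, let $Q_{xy}\subseteq(\cc^2)^{N-1}$ be the set of words $w$ with $(x,y,w)\in Q$. Digraphs may have loops. A \emph{tail} is a vertex of positive out-degree, and a \emph{head} is a vertex of positive in-degree.

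\begin{definition}\label{def:admit}
We define recursively when $Q\subseteq(\cc^2)^N$ \emph{admits} a sequence $\sigma\in\{0,1,\dots,q-1\}^N$. For $N=0$, this means that $Q$ is nonempty. For $N\ge1$, write $\sigma=(t,\sigma')$. Let $D(Q,\sigma')$ be the digraph on $\cc$ in which $(x,y)$ is an arc if $Q_{xy}$ admits $\sigma'$. Then $Q$ admits $\sigma$ in the following two cases:
\begin{itemize}
\item $t=0$, and $D(Q,\sigma')$ has an arc;
\item $t\ge1$, and $D(Q,\sigma')$ has more than $\frac tq|\cc|$ tails and more than $(1-\frac tq)|\cc|$ heads.
\end{itemize}
\end{definition}

Write $|\sigma|$ for the number of nonzero entries of $\sigma$, and put $\theta=\frac14(1+\frac1q)^2$.

\begin{lemma}\label{lem:count}
Every $Q\subseteq(\cc^2)^N$ satisfies $d(Q)\le\sum_\sigma\theta^{N-|\sigma|}$, where the sum is over all sequences admitted by $Q$.
\end{lemma}

\begin{proof}
We use induction on $N$. The case $N=0$ is clear. For $N\ge1$, let $\rho(\sigma')$ be the number of arcs of $D(Q,\sigma')$ divided by $|\cc|^2$. Averaging the induction hypothesis over the sets $Q_{xy}$ gives
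\[
d(Q)\le\sum_{\sigma'}\rho(\sigma')\,\theta^{N-1-|\sigma'|}.
\]
It suffices to find, for each $\sigma'$ with $\rho(\sigma')>0$, an admitted sequence $\sigma=(t,\sigma')$ such that $\theta^{N-|\sigma|}$ is at least the term of $\sigma'$.

If $\rho(\sigma')\le\theta$, we take $t=0$. Suppose that $\rho(\sigma')>\theta$, and let $D(Q,\sigma')$ have $\alpha|\cc|$ tails and $\beta|\cc|$ heads. Then $\alpha\beta>\theta$, so $\alpha+\beta>1+1/q$. Hence some integer $t$ satisfies $1-\beta<t/q<\alpha$, and necessarily $1\le t\le q-1$. The sequence $(t,\sigma')$ is admitted, and it contributes $\theta^{N-1-|\sigma'|}$.
\end{proof}

Now let $\cp=(\cc,\ca)$ be a $k$-palette. Put $N=\lfloor k/2\rfloor$, and let $Q\subseteq(\cc^2)^N$ be the projection of $\ca$ onto the first $2N$ coordinates. Note that $d(\cp)\le d(Q)$.

\begin{lemma}\label{lem:embed}
If $Q$ admits a sequence in which some nonzero value occurs at least $r$ times, then $F^{(k)}_r$ is $\cp$-colorable.
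\end{lemma}

\begin{proof}
Let $Q$ admit $\sigma$, where $\sigma_\ell=t\ge1$ for all $\ell\in\{\ell_1<\dots<\ell_r\}$. Put $i_a=2\ell_a$.

We build $w^1,\dots,w^r$ from left to right, one block at a time. Call a prefix consisting of $\ell-1$ blocks \emph{good} if the set of its continuations in $Q$ admits $(\sigma_\ell,\dots,\sigma_N)$. The empty prefix is good. By Definition~\ref{def:admit}, each good prefix with $\ell-1<N$ blocks has an auxiliary digraph with at least one arc, and appending any arc gives a good prefix. A good prefix with $N$ blocks is a word of $Q$.

Go through the pairs $(a,b)$ with $a<b$ in lexicographic order. At step $(a,b)$, extend $w^a$ to a good prefix with $\ell_b-1$ blocks, and extend $w^b$ to a good prefix with $\ell_a-1$ blocks. The digraph of $w^a$ has more than $\frac tq|\cc|$ tails, and the digraph of $w^b$ has more than $(1-\frac tq)|\cc|$ heads. So some color $c$ is both a tail of the first and a head of the second. Append an arc $(c,y)$ of the first digraph to $w^a$, and an arc $(x,c)$ of the second to $w^b$. This ensures that $w^a(i_b-1)=c=w^b(i_a)$.

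The steps involving $w^a$ occur in the order $(1,a),\dots,(a-1,a),(a,a+1),\dots,(a,r)$. They concern its blocks $\ell_1,\dots,\ell_{a-1},\ell_{a+1},\dots,\ell_r$, in increasing order. So no step needs a block that is already filled. At the end, complete each $w^a$ to a word of $Q$ and then to a word of $\ca$. These words satisfy~\eqref{eq:words}.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:top}]
Put $L=\log(2ek/r)$. The product $rL$ increases with $r$, and the claimed bound exceeds $1$ when $r\ge k/100$. So assume that $r<k/100$. Then $L>6$ and $k/(rL)>15$. Let
\[
q=\Big\lceil\sqrt{k/(rL)}\Big\rceil .
\]
Then $2\le q\le2\sqrt{k/(rL)}$ and $qr\le N$.

Suppose that $F^{(k)}_r$ is not $\cp$-colorable. By Lemma~\ref{lem:embed}, every sequence $\sigma$ admitted by $Q$ has $|\sigma|\le qr$. Since $\theta\ge1/4$, Lemma~\ref{lem:count} gives
\[
d(\cp)\le\theta^N\sum_{m\le qr}\binom Nm(4q)^m\le\theta^N\Big(\frac{4eN}{r}\Big)^{qr}\le2^{1-k}\exp\Big(\frac kq+qrL\Big).
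\]
Here we used $\sum_{m\le M}\binom Nm\le(eN/M)^M$ for $1\le M\le N$. Finally, $k/q+qrL\le3\sqrt{krL}$, and Theorem~\ref{thm:palette} completes the proof.
\end{proof}

\section{Proof of the lower bounds}\label{sec:constructions}

The tournament construction behind Theorem~\ref{thm:RRS} (see~\cite{RRS,LT}) arranges that every $(k-1)$-set determines the parity of the position of the missing vertex in each edge containing it. It pays a constant factor for each of the $k$ positions. We achieve the same effect with random marks on $(k-s)$-sets. Each such subset of an edge lies in $s$ of its $(k-1)$-subsets, so $s$ positions share the cost.

\begin{proposition}\label{prop:marks}
If $1\le s\le k/8$ and $j=k-1-s$, then $\pi_j(F^{(k)}_3)\ge(7s)^{-4k/s}$.
\end{proposition}

\begin{proof}
For a set $e=\{v_1<\dots<v_{|e|}\}$ of integers and $S\subseteq[|e|]$, write $e_S=e\setminus\{v_i:i\in S\}$. For $T\in\binom{[k-1]}{s-1}$ and $i\in[k]$, put
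\[
T*i=\{t\in T:t<i\}\cup\{i\}\cup\{t+1:t\in T,\ t\ge i\}.
\]
For fixed $i$, the map $T\mapsto T*i$ is injective. Moreover,
\begin{equation}\label{eq:faces}
\text{if }|e|=k\text{ and }f=e_{\{i\}},\text{ then }f_T=e_{T*i}.
\end{equation}

Let $\ell=\lfloor k/(8s)\rfloor$, so that $\ell\ge k/(16s)$. Cut $[k]$ into at most $17s$ intervals of length at most $\ell$, called \emph{cells}. Let $I(i)$ be the cell containing $i$. The \emph{type} of a set $S=\{i_1<\dots<i_s\}\subseteq[k]$ is the sequence
\[
h(S)=\big((I(i_1),\,i_1\bmod2),\dots,(I(i_s),\,i_s\bmod2)\big).
\]
We say that $T\in\binom{[k-1]}{s-1}$ \emph{avoids} a cell $I$ if $t\notin I$ and $t+1\notin I$ for all $t\in T$.

\begin{claim}\label{clm:types}
The following hold.
\begin{enumerate}
\item If $T$ avoids $I$, then for $i\in I$ the type $h(T*i)$ depends only on the parity of $i$.
\item If $T$ avoids $I(i)$ and $I(i')$, and $i\not\equiv i'\pmod2$, then $h(T*i)\ne h(T*i')$.
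\item For any two cells, at least half of the sets $T\in\binom{[k-1]}{s-1}$ avoid both.
\end{enumerate}
\end{claim}

\begin{proof}
In (i), the set $(T*i)\setminus\{i\}$ is the same for all $i\in I$ and is disjoint from $I$.

In (ii), the pair $(I(i),\,i\bmod2)$ is an entry of $h(T*i)$. The only element of $T*i'$ that can lie in $I(i)$ is $i'$, and it has the other parity.

In (iii), at most $2(\ell+1)\le k/(2s)$ values of $t$ are excluded. Each lies in a uniformly random $T$ with probability $(s-1)/(k-1)\le s/k$.
\end{proof}

Put $N=\binom{k-1}{s-1}$ and $\lambda=4\log(4s)$. For each $(k-s)$-set $U\subseteq[n]$ and each type $\tau$, \emph{mark} the pair $(U,\tau)$ with probability $1-e^{-\lambda/N}$,independently of all other pairs. Let $H$ be the $k$-graph on $[n]$ whose edges are the $k$-sets $e$ with the following two properties.
\begin{itemize}
\item[(A1)] No pair $(e_S,h(S))$ with $S\in\binom{[k]}s$ is marked.
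\item[(A2)] For all $i,i'\in[k]$ of different parity, there is a set $T$ avoiding $I(i)$ and $I(i')$ such that $(e_{T*i},h(T*i'))$ is marked.
\end{itemize}

\begin{claim}
The $k$-graph $H$ is $F^{(k)}_3$-free.
\end{claim}

\begin{proof}
Suppose that two edges $e$ and $e'$ satisfy $e_{\{i\}}=e'_{\{i'\}}$. By~\eqref{eq:faces}, we have $e_{T*i}=e'_{T*i'}$ for all $T$. If $i$ and $i'$ had different parity, then (A2) for $e$ would contradict (A1) for $e'$. Hence $i\equiv i'\pmod2$.

Now suppose that three edges arise from a $(k+1)$-set by deleting its $a$th, $b$th and $c$th vertex, where $a<b<c$. Applying the above to each pair of these edges gives
\[
a\equiv b-1,\qquad a\equiv c-1,\qquad b\equiv c-1\pmod 2,
\]
which is impossible.
\end{proof}

Every $k$-set is an edge with the same probability $d$, which does not depend on $n$. We now estimate $d$. Property (A1) holds with probability
\[
\exp\Big(-\frac{\lambda}{N}\binom ks\Big)=(4s)^{-4k/s}.
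\]
By Claim~\ref{clm:types}(ii), property (A2) involves only pairs $(e_S,\tau)$ with $\tau\ne h(S)$. So it is independent of (A1).

By Claim~\ref{clm:types}(i), for fixed $i$ the requirement in (A2) depends on $i'$ only through $I(i')$. Thus (A2) is the intersection of at most $17sk$ increasing events. By Claim~\ref{clm:types}(iii), each of them fails with probability at most $e^{-\lambda/2}=1/(16s^2)$. Increasing events in a product space are positively correlated, by Harris's inequality~\cite{Har}. Using $1-x\ge e^{-2x}$ for $0\le x\le1/2$, we obtain
\[
d\ge(4s)^{-4k/s}\Big(1-\frac1{16s^2}\Big)^{17sk}\ge(4s)^{-4k/s}e^{-17k/(8s)}\ge(7s)^{-4k/s}.
\]

It remains to check uniform density. Fix $\mu>0$ and a $j$-graph $G$ on $[n]$. The random variable $|K_k(G)\cap E(H)|$ has mean $d|K_k(G)|$. It is a function of at most $n^{k-s}$ independent variables, namely the sets of marks at the different $U$. Changing one of them changes its value by at most $n^s$. By the bounded differences inequality~\cite{McD}, it falls below its mean by more than $\mu n^k$ with probability at most
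\[
\exp(-2\mu^2n^{k-s})=\exp(-2\mu^2n^{j+1}).
\]
There are at most $2^{n^j}$ choices for $G$. So for large $n$, the $k$-graph $H$ is $(d,\mu,j)$-dense with positive probability.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:levels}]
Since $F^{(k)}_3\subseteq F^{(k)}_r$, we may assume that $r=3$. For $k<8$, the bound follows from~\eqref{eq:old}. For $s\le k/8$, it follows from Proposition~\ref{prop:marks}.

In the remaining case, let $s'=\lfloor k/8\rfloor$, so that $k/16\le s'<s$. By~\eqref{eq:monotone} and Proposition~\ref{prop:marks},
\[
\pi_j(F^{(k)}_3)\ge\pi_{k-1-s'}(F^{(k)}_3)\ge(7s')^{-4k/s'}\ge k^{-64}\ge(8s)^{-64k/s}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:top}]
Let $u=\lfloor(r-3)/2\rfloor$ and $\cc=\{0,1\}$. Let $\ca$ consist of the words that have a $0$ in every odd position and in at most $u$ even positions. The density of this palette is the left-hand side in Theorem~\ref{thm:top}. By Theorem~\ref{thm:palette}, it suffices to show that~\eqref{eq:words} has no solution.

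Suppose that it has one. Since $r\ge2u+3$, there is a set $R\subseteq[r]$ of size $u+2$ such that the numbers $i_a$ with $a\in R$ have the same parity.

If they are even, let $b=\max R$. For every other $a\in R$ we have $w^b(i_a)=w^a(i_b-1)=0$, because $i_b-1$ is odd. If they are odd, let $a=\min R$. For every other $b\in R$ we have $w^a(i_b-1)=w^b(i_a)=0$. In both cases, one word has a $0$ in $u+1$ even positions, a contradiction.
\end{proof}

\section{Concluding remarks}\label{sec:conclude}

We have determined $\log(1/\pi_j(F^{(k)}_r))$ up to a factor $O(\log(k-j))$ for every fixed $r$ and every level $j$. At the top level we have determined it asymptotically for all $r=o(k)$. The exact form of the three-edge problem remains open. It contains the determination of $\pi(K^{(3)-}_4)$ as a special case.

The logarithm in Proposition~\ref{prop:marks} comes from property (A2): the marks must be frequent enough for each $(k-1)$-subset of an edge to rule out all wrong positions. By~\eqref{eq:decaen}, this logarithm is necessary when $k-j$ is linear in $k$. We expect that it is always necessary, but we have not proved this.

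\begin{question}
Is there a constant $c>0$ such that $\pi_j(F^{(k)}_3)\le(k-j)^{-ck/(k-j)}$ for all $0\le j\le k-2$?
\end{question}

For $j=k-3$, Theorem~\ref{thm:levels} and~\eqref{eq:old} place the base of the exponential between $1/2$ and $3^{-1/6}$.

\begin{question}
Does $\pi_{k-3}(F^{(k)}_3)^{1/k}$ converge, and if so, is its limit larger than $1/2$?
\end{question}

Finally, for fixed $r$ the two bounds in Theorem~\ref{thm:top} differ by a subexponential factor. It is natural to ask whether the construction gives the right order of magnitude.

\begin{question}
Is $\pi_{k-2}(F^{(k)}_r)=\Theta\big(k^{\lfloor(r-3)/2\rfloor}2^{-k}\big)$ for every fixed $r\ge4$?
\end{question}

\begin{thebibliography}{99}

\bibitem{ARS} R.~P. Anstee, L.~R\'onyai and A.~Sali, Shattering news, \emph{Graphs Combin.} 18 (2002), 59--73.

\bibitem{Aus} T.~Austin, On exchangeable random variables and the statistics of large graphs and hypergraphs, \emph{Probab. Surv.} 5 (2008), 80--145.

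\bibitem{Buc} M.~Buci\'c, The uniform Tur\'an density of the tetrahedron, arXiv:2609.11802.

\bibitem{dC} D.~de Caen, Extension of a theorem of Moon and Moser on complete subgraphs, \emph{Ars Combin.} 16 (1983), 5--10.

\bibitem{ES} P.~Erd\H{o}s and V.~T. S\'os, On Ramsey--Tur\'an type theorems for hypergraphs, \emph{Combinatorica} 2 (1982), 289--295.

\bibitem{Fin} H.~Finner, A generalization of H\"older's inequality and some probability inequalities, \emph{Ann. Probab.} 20 (1992), 1893--1901.

\bibitem{GKV} R.~Glebov, D.~Kr\'al' and J.~Volec, A problem of Erd\H{o}s and S\'os on 3-graphs, \emph{Israel J. Math.} 211 (2016), 349--366.

\bibitem{GS} K.~Gunderson and J.~Semeraro, Tournaments, 4-uniform hypergraphs, and an exact extremal result, \emph{J. Combin. Theory Ser. B} 126 (2017), 114--136.

\bibitem{Har} T.~E. Harris, A lower bound for the critical probability in a certain percolation process, \emph{Proc. Cambridge Philos. Soc.} 56 (1960), 13--20.

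\bibitem{KKLLSW} B.~Kielak, D.~Kr\'al', A.~Lamaison, H.~Liu, X.~Shu and Z.~Wu, Solution of uniform Tur\'an's Tetrahedron Problem, arXiv:2609.08336.

\bibitem{Lam} A.~Lamaison, Palettes determine uniform Tur\'an density, arXiv:2408.09643.

\bibitem{LT} I.~Leader and T.~S. Tan, Directed simplices in higher order tournaments, \emph{Mathematika} 56 (2010), 173--181.

\bibitem{LL} H.~Li and X.~Liu, Hypergraphs with zero uniform Tur\'an density at intermediate levels, arXiv:2611.06964.

\bibitem{LSWZ} H.~Lin, G.~Sun, G.~Wang and W.~Zhou, Uniform Tur\'an densities of $k$-uniform hypergraphs, arXiv:2605.15105.

\bibitem{LWZZ} H.~Lin, G.~Wang, W.~Zhou and Y.~Zhou, Extremal problems in uniformly dense hypergraphs and digraphs, arXiv:2603.10766.

\bibitem{McD} C.~McDiarmid, On the method of bounded differences, in \emph{Surveys in Combinatorics, 1989}, Cambridge Univ. Press, 1989, 148--188.

\bibitem{MV} S.~Mendelson and R.~Vershynin, Entropy and the combinatorial dimension, \emph{Invent. Math.} 152 (2003), 37--55.

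\bibitem{Paj} A.~Pajor, \emph{Sous-espaces $\ell_1^n$ des espaces de Banach}, Hermann, Paris, 1985.

\bibitem{Rei} C.~Reiher, Extremal problems in uniformly dense hypergraphs, \emph{European J. Combin.} 88 (2020), 103117.

\bibitem{RRS} C.~Reiher, V.~R\"odl and M.~Schacht, On a generalisation of Mantel's theorem to uniformly dense hypergraphs, \emph{Int. Math. Res. Not.} (2018), no.~16, 4899--4941.

\bibitem{RRS3} C.~Reiher, V.~R\"odl and M.~Schacht, On a Tur\'an problem in weakly quasirandom 3-uniform hypergraphs, \emph{J. Eur. Math. Soc.} 20 (2018), 1139--1159.

\bibitem{Sid} A.~Sidorenko, Tur\'an numbers of $r$-graphs on $r+1$ vertices, \emph{J. Combin. Theory Ser. B} 169 (2024), 150--160.

\bibitem{Tao} T.~Tao, A correspondence principle between (hyper)graph theory and probability theory, and the (hyper)graph removal lemma, \emph{J. Anal. Math.} 103 (2007), 1--45.

\end{thebibliography}

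\end{document}
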